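\documentclass[reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\hypersetup{pdfborder={0 0 0},colorlinks}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\dx}{\,\mathrm{d}x}

\title[Three solutions from one minimization]{Three solutions of degenerate Kirchhoff double phase problems from one minimization argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
	This note concerns the Kirchhoff double phase equation
	\begin{align*}
		-\psi\left[\int_\Omega\left(\frac{|\nabla u|^p}{p}+\mu(x)\frac{|\nabla u|^q}{q}\right)\dx\right]\mathcal{G}(u)=f(x,u)\quad\text{in }\Omega,\quad u=0\quad\text{on }\partial\Omega,
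	\end{align*}
	in which $\mathcal{G}$ is the double phase operator, $\psi(s)=a_0+b_0s^{\vartheta-1}$ may vanish at zero, and $f$ is superlinear and subcritical. Crespo-Blanco, Gasi\'{n}ski and Winkert showed that it has a nontrivial nonnegative solution, a nontrivial nonpositive solution and a least energy sign-changing solution. We give a short proof of their theorem under weaker assumptions on $f$. All three solutions come from minimizing one nonnegative functional over weakly closed sets. The proof needs no mountain pass theorem, Cerami condition, deformation lemma or projection onto a Nehari set.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\Omega\subseteq\R^N$, $N\geq2$, be a bounded Lipschitz domain. We consider the nonlocal Dirichlet problem
\begin{equation}\label{problem}
	-\psi(\Phi(u))\,\mathcal{G}(u)=f(x,u)\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
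\end{equation}
where
\begin{align*}
	\mathcal{G}(u)&=\operatorname{div}\left(|\nabla u|^{p-2}\nabla u+\mu(x)|\nabla u|^{q-2}\nabla u\right),\\
	\Phi(u)&=\int_\Omega\left(\frac{|\nabla u|^p}{p}+\mu(x)\frac{|\nabla u|^q}{q}\right)\dx.
\end{align*}
Energies such as $\Phi$ originate in the work of Zhikov \cite{Z}, and the factor $\psi(\Phi(u))$ is modeled on Kirchhoff's equation for a vibrating string. The two features were combined by Fiscella-Pinamonti \cite{FP}.

The usual route to a least energy sign-changing solution is to minimize the energy over the nodal Nehari set, see Castro-Cossio-Neuberger \cite{CCN} and Bartsch-Weth \cite{BW}. It was adapted to Kirchhoff equations by Shuai \cite{S}, Tang-Cheng \cite{TC} and Figueiredo-Santos \cite{FS}, among others, and to double phase equations by Liu-Dai \cite{LD}. For problem \eqref{problem}, Crespo-Blanco-Gasi\'{n}ski-Winkert \cite{CGW} obtained such a solution together with two solutions of constant sign. Borer-Pimenta-Winkert \cite{BPW} then carried the sign-changing part of that proof over to a nonlinear Neumann condition. Our purpose is to give a simpler proof of the whole main theorem of \cite{CGW}.

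We work under the following hypotheses.
\begin{enumerate}[label=\textnormal{(H$_{\arabic*}$)},ref=\textnormal{H$_{\arabic*}$}]
	\item\label{H1} $1<p<N$, $p<q<p^*=\frac{Np}{N-p}$, and $\mu\in L^\infty(\Omega)$ is nonnegative.
	\item\label{H2} $\psi(s)=a_0+b_0s^{\vartheta-1}$ for $s\geq0$, with $a_0\geq0$, $b_0>0$, $\vartheta\geq1$ and $m:=q\vartheta<p^*$. For $\vartheta=1$ this means $\psi\equiv a_0+b_0$.
	\item\label{H3} $f\colon\Omega\times\R\to\R$ is a Carath\'{e}odory function, and there are $c>0$ and $r<p^*$ such that, for a.a.\,$x\in\Omega$:
	\begin{enumerate}[label=\textnormal{(\roman*)},ref=\textnormal{\roman*}]
		\item\label{Hi} $|f(x,s)|\leq c(1+|s|^{r-1})$ for all $s\in\R$;
		\item\label{Hii} $f(x,s)s/|s|^{m}\to+\infty$ as $s\to\pm\infty$;
		\item\label{Hiii} $g(x,s):=f(x,s)/|s|^{m-1}$ is nondecreasing in $s$ on $(-\infty,0)$ and on $(0,\infty)$.
	\end{enumerate}
\end{enumerate}

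\begin{remark}
	Conditions \eqref{Hi} and \eqref{Hii} force $m<r$. The hypotheses of \cite[Theorem 1.3]{CGW} imply ours. There the limit in \eqref{Hii} is uniform in $x$, the monotonicity in \eqref{Hiii} is strict, and two more conditions are imposed: one on $f$ near $s=0$, and one on the monotonicity of $f(x,s)s-mF(x,s)$, where $F(x,s)=\int_0^sf(x,\xi)\,\mathrm{d}\xi$.
\end{remark}

Solutions are sought in the Musielak-Orlicz Sobolev space $X=W^{1,\mathcal{H}}_0(\Omega)$ described in Section \ref{S2}. The energy of $u\in X$ is
\begin{align*}
	\varphi(u)=a_0\Phi(u)+\frac{b_0}{\vartheta}\Phi(u)^\vartheta-\int_\Omega F(x,u)\dx.
\end{align*}
We write $u^+=\max\{u,0\}$ and $u^-=\min\{u,0\}$, so that $u=u^++u^-$. (In \cite{CGW}, $u^-$ has the opposite sign.)

\begin{definition}
	We call $u\in X$ a weak solution of \eqref{problem} if, for every $v\in X$,
	\begin{align*}
		\psi(\Phi(u))\int_\Omega\left(|\nabla u|^{p-2}\nabla u+\mu(x)|\nabla u|^{q-2}\nabla u\right)\cdot\nabla v\dx=\int_\Omega f(x,u)v\dx.
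	\end{align*}
	It is sign-changing if $u^+\neq0\neq u^-$.
\end{definition}

The following theorem contains \cite[Theorem 1.3]{CGW}.

\begin{theorem}\label{main}
	Under \eqref{H1}--\eqref{H3}, there are nontrivial weak solutions $u_0,v_0,y_0\in X$ of \eqref{problem} such that $u_0\geq0$ and $v_0\leq0$ a.e.\,in $\Omega$, while $y_0$ is sign-changing and satisfies $\varphi(y_0)\leq\varphi(y)$ for every sign-changing weak solution $y$.
\end{theorem}

To describe the proof, we define for $\sigma\in\{+,-\}$
\begin{equation}\label{defs}
	\begin{gathered}
		G_\sigma(u)=\langle\varphi'(u),u^\sigma\rangle,\qquad
		\K_\sigma=\{u\in X\colon u^\sigma\neq0,\ G_\sigma(u)\leq0\},\\
		J(u)=\varphi(u)-\frac1m\big(G_+(u)+G_-(u)\big).
	\end{gathered}
\end{equation}
The solutions $u_0$, $v_0$ and $y_0$ are minimizers of $J$ over $\K_+$, $\K_-$ and $\K_+\cap\K_-$, respectively. One argument covers the three cases, and it does not distinguish between $a_0=0$ and $a_0>0$. It rests on three observations.
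\begin{enumerate}[label=\textnormal{(\alph*)}]
	\item Since $p<q$, the functional $J$ controls $\|\nabla u\|_p$ and hence $\|u\|_r$. The inequality $G_\sigma(u)\leq0$ then bounds $u^\sigma$ in $X$. This replaces the two indirect boundedness proofs in \cite[Propositions 3.1 and 4.4]{CGW}.
	\item The sets $\K_\sigma$ are sequentially weakly closed, and shrinking $u^\sigma$ lowers $J$ without raising $G_{-\sigma}$. So minimizers exist and satisfy the constraints with equality. No function has to be projected onto a Nehari set.
	\item If a minimizer $u$ were not critical, we could translate the functions $t_+u^++t_-u^-$, with $t_\pm$ near $1$, by one fixed vector and find a better competitor among the translates. This replaces the deformation lemma.
\end{enumerate}
The separate treatment of constant sign solutions in \cite[Section 3]{CGW}, by truncation, the Cerami condition, the (S$_+$)-property and the mountain pass theorem, is then no longer needed.

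Several ingredients are known. Minimizing a reduced functional under an inequality constraint is a standard device for ground states of dispersive equations, see for instance Ibrahim-Masmoudi-Nakanishi \cite{IMN}. A related characterization of least energy nodal solutions of the fractional $p$-Laplacian is given by Bobkov-Kolonitskii \cite[Section 3.2]{BK}. Observation (c) is a variant, without a cut-off function, of an argument of Liu-Wang-Wang \cite{LWW}. The scaling inequalities of Proposition \ref{scaling} and the semicontinuity of $J$ and $G_\pm$ occur in essence in the proofs of \cite[Propositions 4.1 and 4.6]{CGW}, and we prove them again here. Non-strict monotonicity was already allowed, for problems without a Kirchhoff term, by Hou-Ge-Zhang-Wang \cite{HGZW} and Papageorgiou-R\u{a}dulescu-Repov\v{s} \cite{PRR}. Our contribution is the combination (a)--(c), which reduces the entire theorem to one minimization argument.

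Section \ref{S2} lists the standard facts that we quote. The minimizers are constructed in Section \ref{S3}, and Section \ref{S4} shows that they solve \eqref{problem}.

\section{Preliminaries}\label{S2}

We write $\|\cdot\|_s$ for the norm of $L^s(\Omega)$. Let $\mathcal{H}(x,t)=t^p+\mu(x)t^q$ and
\begin{align*}
	\|w\|_{\mathcal{H}}=\inf\left\{\lambda>0\colon\int_\Omega\mathcal{H}\left(x,\frac{|w|}{\lambda}\right)\dx\leq1\right\}.
\end{align*}
The space $X=W_0^{1,\mathcal{H}}(\Omega)$ is the completion of $C_0^\infty(\Omega)$ for the norm $\|u\|_{\mathcal{H}}+\|\nabla u\|_{\mathcal{H}}$. For $u\in X$ we put
\begin{align*}
	\|\nabla u\|_{q,\mu}=\left(\int_\Omega\mu(x)|\nabla u|^q\dx\right)^{1/q},\qquad
	\rho(u)=\|\nabla u\|_p^p+\|\nabla u\|_{q,\mu}^q.
\end{align*}
For the following basic properties, see Crespo-Blanco-Gasi\'{n}ski-Harjulehto-Winkert \cite[Sections 2 and 3]{CGHW}.

\begin{proposition}\label{space}
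	Assume \eqref{H1}.
	\begin{enumerate}[label=\textnormal{(\roman*)}]
		\item $X$ is a reflexive Banach space. A subset of $X$ is bounded if and only if $\rho$ is bounded on it.
		\item $X$ embeds continuously into $W_0^{1,p}(\Omega)$, and $\|\nabla\cdot\|_p$ and $\|\nabla\cdot\|_{q,\mu}$ are continuous seminorms on $X$.
		\item If $u\in X$, then $u^\pm\in X$ and $\nabla u^\pm=\mathbf{1}_{\{\pm u>0\}}\nabla u$.
		\item $\Phi\in C^1(X)$, and $\Phi'(u)=-\mathcal{G}(u)$ in the weak sense.
	\end{enumerate}
\end{proposition}

By (ii) and the theorems of Sobolev and Rellich, $\|u\|_r\leq C\|\nabla u\|_p$ on $X$, and $X$ embeds compactly into $L^r(\Omega)$. By \eqref{H3}\eqref{Hi}, the functional $\int_\Omega f(x,u)u\dx$ is continuous on $L^r(\Omega)$, and $\int_\Omega F(x,u)\dx$ is of class $C^1$ there. Thus $\varphi\in C^1(X)$, and its critical points are the weak solutions of \eqref{problem}.

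Our only topological tool is the following theorem, see Dinca-Mawhin \cite[Corollary 2.2.15]{DM}. We use it once, with $k\leq2$.

\begin{theorem}[Poincar\'{e}-Miranda]\label{miranda}
	Let $a<b$ and let $d\colon[a,b]^k\to\R^k$ be continuous. Suppose that, for each $i$, we have $d_i\geq0$ on the face $t_i=a$ and $d_i\leq0$ on the face $t_i=b$. Then $d$ has a zero.
\end{theorem}

\section{Minimizers on the constraint sets}\label{S3}

Hypotheses \eqref{H1}--\eqref{H3} are in force from now on. Put $h(x,s)=\frac1mf(x,s)s-F(x,s)$. For a.a.\,$x\in\Omega$, all $s\in\R$ and all $\tau\geq1$ we have
\begin{gather}
	f(x,\tau s)\tau s\geq\tau^mf(x,s)s,\label{f1}\\
	f(x,s)s\leq2c\left(|s|^m+|s|^r\right),\label{f2}\\
	0\leq h(x,s)\leq h(x,\tau s).\label{f3}
\end{gather}
Indeed, \eqref{f1} restates \eqref{H3}\eqref{Hiii}. Inequality \eqref{f2} follows from \eqref{H3}\eqref{Hi}, directly if $|s|\geq1$, and after using \eqref{f1} with $\tau=1/|s|$ if $0<|s|<1$. For \eqref{f3}, let $I_s$ be the open interval between $0$ and $s\neq0$. By \eqref{H3}\eqref{Hiii},
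\begin{align*}
	h(x,s)=\int_0^s\big(g(x,s)-g(x,\xi)\big)|\xi|^{m-1}\,\mathrm{d}\xi=\int_{I_s}|g(x,s)-g(x,\xi)|\,|\xi|^{m-1}\,\mathrm{d}\xi,
\end{align*}
and replacing $s$ by $\tau s$ can only enlarge the interval and the last integrand.

Written out, the functionals in \eqref{defs} are
\begin{align}
	G_\sigma(u)&=\psi(\Phi(u))\rho(u^\sigma)-\int_\Omega f(x,u^\sigma)u^\sigma\dx,\label{G}\\
	J(u)&=a_0\Big(1-\frac1\vartheta\Big)\Phi(u)+\gamma\,\psi(\Phi(u))\|\nabla u\|_p^p+\int_\Omega h(x,u)\dx,\label{J}
\end{align}
where $\gamma=\frac1{p\vartheta}-\frac1{q\vartheta}>0$ and we used $\frac1\vartheta\Phi(u)-\frac1m\rho(u)=\gamma\|\nabla u\|_p^p$. All three terms in \eqref{J} are nonnegative. We first record the effect of rescaling $u^+$ and $u^-$.

\begin{proposition}\label{scaling}
	Let $u\in X$ with $u^\sigma\neq0$, and let $w=t_+u^++t_-u^-$.
	\begin{enumerate}[label=\textnormal{(\roman*)}]
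		\item If $t_\sigma>1$ and $0<t_{-\sigma}\leq t_\sigma$, then $G_\sigma(w)<t_\sigma^mG_\sigma(u)$.
		\item If $0<t_\sigma<1$ and $t_{-\sigma}\geq t_\sigma$, then $G_\sigma(w)>t_\sigma^mG_\sigma(u)$.
		\item If $0\leq t_\sigma<1$ and $t_{-\sigma}=1$, then $J(w)<J(u)$ and $G_{-\sigma}(w)\leq G_{-\sigma}(u)$.
	\end{enumerate}
\end{proposition}

\begin{proof}
	(i) We have $0<\Phi(w)\leq t_\sigma^q\Phi(u)$, so $0<\psi(\Phi(w))\leq t_\sigma^{m-q}\psi(\Phi(u))$. Moreover, $\rho(w^\sigma)<t_\sigma^q\rho(u^\sigma)$ because $p<q$ and $u^\sigma\neq0$. Insert these inequalities and \eqref{f1} into \eqref{G}.

	(ii) Apply (i) with the roles of $u$ and $w$ exchanged, that is, to $u=t_+^{-1}w^++t_-^{-1}w^-$.

	(iii) Here $\Phi(w)\leq\Phi(u)$, $\|\nabla w\|_p<\|\nabla u\|_p$, $\psi(\Phi(u))>0$ and $w^{-\sigma}=u^{-\sigma}$. As $\psi$ is nondecreasing, both claims follow from \eqref{f3}, \eqref{G} and \eqref{J}.
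\end{proof}

The next proposition prepares the direct method.

\begin{proposition}\label{closed}
	The functionals $J$ and $G_\pm$ are sequentially weakly lower semicontinuous, $G_\pm$ are continuous, and the sets $\K_\pm$ are sequentially weakly closed. Moreover, there are $C_1,C_2>0$ such that
	\begin{equation}\label{key}
		\|u^\sigma\|_r^{p\vartheta}\leq C_1\rho(u^\sigma)^\vartheta\leq C_2\left(\|u^\sigma\|_r^m+\|u^\sigma\|_r^r\right)\quad\text{for all }u\in\K_\sigma.
	\end{equation}
\end{proposition}

\begin{proof}
	Let $u_n\rightharpoonup u$ in $X$. Then $u_n^\sigma\to u^\sigma$ in $L^r(\Omega)$ for both signs. Since $\rho(u_n^\sigma)\leq\rho(u_n)$ is bounded, also $u_n^\sigma\rightharpoonup u^\sigma$ in $X$. Hence the integrals involving $f$ and $h$ in \eqref{G} and \eqref{J} converge. The other terms are continuous nondecreasing functions of the seminorms $\|\nabla\cdot\|_p$ and $\|\nabla\cdot\|_{q,\mu}$ of $u_n^\pm$, and these seminorms are weakly lower semicontinuous. This proves the semicontinuity of $J$ and $G_\pm$. The sum $G_+(u)+G_-(u)=\langle\varphi'(u),u\rangle$ is continuous, so each summand is also upper semicontinuous in norm, and therefore continuous.

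	The first inequality in \eqref{key} follows from Sobolev's inequality. For the second, combine $G_\sigma(u)\leq0$ with $\psi(\Phi(u))\geq b_0(\rho(u^\sigma)/q)^{\vartheta-1}$, \eqref{f2} and H\"{o}lder's inequality. Since $p\vartheta<m<r$ and $u^\sigma\neq0$, \eqref{key} shows that $\|u^\sigma\|_r$ is bounded away from zero on $\K_\sigma$. This bound and the inequality $G_\sigma\leq0$ both pass to weak limits of sequences, so $\K_\sigma$ is sequentially weakly closed.
\end{proof}

Now fix a nonempty set of signs $S\subseteq\{+,-\}$ and let $\K_S=\bigcap_{\sigma\in S}\K_\sigma$.

\begin{proposition}\label{minimizer}
	The functional $J$ attains its infimum over $\K_S$. Every minimizer $u$ satisfies $u^\sigma=0$ for $\sigma\notin S$, and $G_+(u)=G_-(u)=0$. In particular, $J(u)=\varphi(u)$.
\end{proposition}

\begin{proof}
	Take $w\in X$ with $w^+\neq0\neq w^-$. For $\tau\geq1$ and both signs $\sigma$,
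	\begin{align*}
		\tau^{-m}G_\sigma(\tau w)\leq\psi(\Phi(w))\rho(w^\sigma)-\int_\Omega\tau^{-m}f(x,\tau w^\sigma)\tau w^\sigma\dx.
	\end{align*}
	By \eqref{f1} the integrand is at least $f(x,w^\sigma)w^\sigma\in L^1(\Omega)$, and by \eqref{H3}\eqref{Hii} it tends to $+\infty$ a.e.\,on $\{w^\sigma\neq0\}$ as $\tau\to\infty$. Fatou's lemma gives $\tau w\in\K_S$ for large $\tau$, so $\K_S\neq\emptyset$.

	Let $\{u_n\}\subseteq\K_S$ be a minimizing sequence. By Proposition \ref{scaling}(iii) with $t_\sigma=0$, we may assume that $u_n^\sigma=0$ for $\sigma\notin S$. From \eqref{J} we get
	\begin{align*}
		J(u_n)\geq\gamma b_0p^{1-\vartheta}\|\nabla u_n\|_p^{p\vartheta}.
	\end{align*}
	Thus $\{u_n\}$ is bounded in $L^r(\Omega)$, and then in $X$ by \eqref{key}. A subsequence converges weakly, and its limit is a minimizer by Proposition \ref{closed}.

	Let $u$ be any minimizer. Suppose that $u^\sigma\neq0$ for some $\sigma\notin S$, or that $G_\sigma(u)<0$ for some $\sigma\in S$. In either case, Proposition \ref{scaling}(iii) and the continuity of $G_\sigma$ show that, for $\tau<1$ close to $1$, the function $\tau u^\sigma+u^{-\sigma}$ lies in $\K_S$ and has a smaller value of $J$. This is impossible.
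\end{proof}

\section{Constant sign solutions and least energy sign-changing solution}\label{S4}

It remains to see that the minimizers solve the equation.

\begin{proposition}\label{critical}
	Every minimizer $u$ of $J$ over $\K_S$ is a critical point of $\varphi$.
\end{proposition}

\begin{proof}
	Otherwise there is $v\in X$ with $\langle\varphi'(u),v\rangle<0$. Choose an open ball $B\subseteq X$ centered at $u$ such that all $w\in B$ satisfy
	\begin{equation}\label{ball}
		\langle\varphi'(w),v\rangle<0,\qquad w^\sigma\neq0\ \text{ for }\sigma\in S,\qquad G_\sigma(w)\geq0\ \text{ for }\sigma\notin S.
	\end{equation}
	The first two conditions hold near $u$ by the continuity of $\varphi'$ and of $w\mapsto\|w^\sigma\|_r$. The third holds near $u$ because, for $\sigma\notin S$, the point $u$ lies outside the closed set $\K_\sigma$, and $G_\sigma\geq0$ outside $\K_\sigma$.

	For $t\in Q=[1-\delta,1+\delta]^S$ put $z(t)=\sum_{\sigma\in S}t_\sigma u^\sigma$. By Proposition \ref{minimizer}, $z$ maps the center of $Q$ to $u$, so we can fix $\delta\in(0,1)$ with $z(Q)\subseteq B$. Since $G_\pm(u)=0$, Proposition \ref{scaling}(i), (ii), with $t_{-\sigma}=t_\sigma$ if $S=\{\sigma\}$, give for $\sigma\in S$
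	\begin{equation}\label{signs}
		\begin{aligned}
			G_\sigma(z(t))&<0\quad\text{if $t_\sigma>1$ is a largest coordinate of $t$},\\
			G_\sigma(z(t))&>0\quad\text{if $t_\sigma<1$ is a smallest coordinate of $t$}.
		\end{aligned}
	\end{equation}

	{\bf Step I:} $\varphi(z(t))\leq\varphi(u)$ for all $t\in Q$.

	We have $\frac{\partial}{\partial t_\sigma}\varphi(z(t))=G_\sigma(z(t))/t_\sigma$. At any $t\in Q$ other than the center, one of the cases in \eqref{signs} occurs for some $\sigma$, and moving $t_\sigma$ slightly towards $1$ increases $\varphi(z(t))$. So the maximum over the compact set $Q$ is attained at the center.

	{\bf Step II:} There is $w\in\K_S$ with $J(w)<J(u)$.

	By \eqref{signs}, $G_\sigma(z(t))$ is positive on the face $t_\sigma=1-\delta$ and negative on the face $t_\sigma=1+\delta$. As $G_\sigma$ is continuous and $Q$ is compact, there is $\varepsilon>0$ such that the same is true of $G_\sigma(z(t)+\varepsilon v)$ for every $\sigma\in S$, and such that $z(Q)+\varepsilon v\subseteq B$. Theorem \ref{miranda} yields $t\in Q$ for which $w=z(t)+\varepsilon v$ satisfies $G_\sigma(w)=0$ for all $\sigma\in S$. By \eqref{ball}, we have $w\in\K_S$ and $G_+(w)+G_-(w)\geq0$, and $\varphi$ decreases strictly along the segment from $z(t)$ to $w$, which lies in $B$. Together with Step I this gives
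	\begin{align*}
		J(w)\leq\varphi(w)<\varphi(z(t))\leq\varphi(u)=J(u),
	\end{align*}
	contradicting the minimality of $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
	Let $u_0$, $v_0$ and $y_0$ minimize $J$ over $\K_+$, $\K_-$ and $\K_+\cap\K_-$, respectively. By Proposition \ref{minimizer} they exist, are nontrivial and satisfy $u_0\geq0$, $v_0\leq0$ and $y_0^+\neq0\neq y_0^-$. By Proposition \ref{critical} they are weak solutions. If $y$ is any sign-changing weak solution, then $G_\pm(y)=0$, so $y\in\K_+\cap\K_-$ and
	\begin{equation*}
		\varphi(y)=J(y)\geq J(y_0)=\varphi(y_0).\qedhere
	\end{equation*}
\end{proof}

\end{document}
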